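\documentclass[aps,prb,twocolumn]{revtex4-2}
\usepackage{amsmath}
\newcommand{\In}{{\rm in}}
\newcommand{\Out}{{\rm out}}
\begin{document}

\title{Irrational universal conductances in tunneling to quantum Hall states: contacts with a resonant level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a point contact between an electron gas and a fractional quantum Hall state can have a universal conductance which is an \emph{irrational} multiple of $e^2/h$. The contact contains one $p$-fold degenerate level. For every fully chiral edge with $\nu<1$ and an electron of scaling dimension $3/2$, we map such a contact exactly onto a $(k+1)$-channel $SU(p+1)$ Kondo problem. The integer $k$ and the allowed values of $p$ are set by the edge. On resonance the conductance is $\frac{4pk}{(p+1)(k+1)}\sin^2\frac{\pi}{p+k+2}\,\frac{e^2}{h}$. This covers the Read-Rezayi states and the principal Jain sequence, for which two parameters must be tuned. The value $1/2$ found by Chamon and Fradkin at $\nu=1/3$ is the case $p=k=1$, and the Moore-Read state gives $(5-\sqrt5)/6$. The new contacts heat the edge, and for the Read-Rezayi states their Lorenz ratio is $(k+8)/(k+5)$. We show that heating does not affect the rule by which contacts combine, and we obtain the two-terminal conductance for any numbers of scale-invariant contacts.
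\end{abstract}
\maketitle

\section{Introduction}

The edge of a fractional quantum Hall (FQH) liquid is a one-dimensional conductor whose low-energy properties are dictated by the topological order of the bulk \cite{Wen}. An electrical measurement has to supply this conductor with electrons from a metal, so its outcome also depends on the contacts. Kane and Fisher showed that weak tunnel contacts give a non-universal two-terminal conductance \cite{KF}. Chamon and Fradkin then found that universality returns at strong coupling, with values that depend on the number of contacts \cite{CF}. For a Laughlin state with $N_L$ and $N_R$ point contacts to two reservoirs they obtained, in units of $e^2/h$,
\begin{equation}
G_{N_L,N_R}=\nu\,\frac{(1-r^{N_L})(1-r^{N_R})}{1-r^{N_L+N_R}},\quad r=\frac{\nu-1}{\nu+1}.
\label{CF}
\end{equation}
Each contact by itself has the conductance $2\nu/(1+\nu)$.

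Experiments have moved from the weak tunneling regime \cite{Chang} into the strong one. Conductances above $e^2/3h$ were seen in GaAs junctions between $\nu=1$ and $\nu=1/3$ \cite{Hashisaka}, and a graphene point contact was found to saturate near $e^2/2h$ \cite{Cohen}.

On the theoretical side, the strong contact has been interpreted as an Andreev reflector \cite{SCF} and as a dissipationless transformer with the largest conductance allowed for one channel \cite{bound}. At $\nu=1/3$ it has been related to the two-channel Kondo model \cite{SF}. Coherence between neighboring contacts was studied by Ponomarenko and Averin \cite{PA}. For multicomponent Abelian edges, Moore and Wen classified a family of fixed points by rational matrices \cite{MW}. Ohashi \emph{et al.} applied strong-coupling duality to the non-Abelian Moore-Read state and again found $2\nu/(1+\nu)$ \cite{Ohashi}.

At all of these fixed points the outgoing densities are linear combinations of the incoming ones. This leaves two questions. Are there universal contacts of another kind, whose conductance is sensitive to the neutral modes of the edge? If so, does anything like Eq.~(\ref{CF}) survive? Its derivation assumed that a contact does not excite the oscillator modes of the edge.

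We answer both questions in the affirmative. The closest earlier work is that of Fiete, Bishara and Nayak, who showed that a level coupled to one $Z_k$ Read-Rezayi edge is a $k$-channel Kondo impurity \cite{FBN}. They also found that a second such edge does not simply double the number of channels. Our observation is that a \emph{metal} adds exactly one channel, in a way that preserves the electrical conductance, and that this is true for a large class of edges. The resulting numbers are known as transmission coefficients of Kondo impurities and coset defects \cite{YK,KM,Furuta}. What is new is their realization at a contact between an electron gas and a FQH state. For the second question we use an argument of Meineri, Penedones and Rousset on scattering at conformal interfaces \cite{MPR}.

Section \ref{sec:sum} collects the results. In Sec.~\ref{sec:one} we derive the mapping, the conductance and the stability of a single contact. Section \ref{sec:RR} treats the Read-Rezayi states in more detail, including heat transport. Devices with many contacts are the subject of Sec.~\ref{sec:many}, and Sec.~\ref{sec:conc} concludes. Two appendices contain the calculation of outgoing averages and of fermion signs.

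\section{Summary of the approach and results}
\label{sec:sum}

We consider edges with $0<\nu<1$ on which all modes move in the same direction. Filled Landau levels are spectators. Conductances are in units of $e^2/h$.

Suppose that the edge electron has dimension $3/2$, so that weak tunneling gives $I\propto V^3$. Removing one flux quantum per electron then turns $p$ of the edge electrons into currents of an $SU(p+1)_k$ algebra, where $p=1$ is always possible. Adding one flux quantum per electron turns $p$ channels of a metal into $SU(p+1)_1$. At a point contact the two operations cancel. A level with $p$ degenerate states, holding at most one electron, therefore becomes a Kondo spin screened by $k+1$ channels. At the Kondo fixed point the conductance between metal and edge is
\begin{equation}
G=\frac{4pk}{(p+1)(k+1)}\,\sin^2\frac{\pi}{p+k+2}.
\label{main}
\end{equation}
Since $\cos(2\pi/\ell)$ is rational for an integer $\ell\ge4$ only when $\ell=4$ or $6$, this is irrational unless $p+k=2$ or $4$.

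We call an edge \emph{minimal} if it contains no other modes than those of the $SU(p+1)_k$ algebra. Its filling fraction is then
\begin{equation}
\nu=\frac{pk}{pk+p+1}.
\label{nu}
\end{equation}
The minimal edges include the Read-Rezayi states ($p=1$) \cite{RR}, the principal Jain states ($k=1$) \cite{Jain} and the non-Abelian spin-singlet states ($p=2$) \cite{AS}. For the first two series we show that the fixed point has exactly two relevant perturbations. They are controlled by the level position and by the ratio of the tunnel amplitudes.

Our second result concerns devices built from arbitrary scale-invariant contacts, with conductances $G_j$ which need not be equal. For any Laughlin or Read-Rezayi edge, and for the minimal edges with $SU(p)$-symmetric contacts,
\begin{equation}
G_{N_L,N_R}=\nu\,\frac{(1-R_L)(1-R_R)}{1-R_LR_R},
\label{device}
\end{equation}
where $R_L$ and $R_R$ are the products of
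\begin{equation}
r_j=1-G_j/\nu
\label{rj}
\end{equation}
over the left and right contacts. This holds at any bias within the scaling regime, however much the contacts heat the edge. Equation (\ref{CF}) is the case $G_j=2\nu/(1+\nu)$. Examples with resonant contacts are given in Table \ref{tab}.

\begin{table}[t]
\caption{Resonant contacts to minimal edges. $G=G_{\infty,1}$ is the conductance of one contact, and $G_{1,1}=G/(1+r)$ is that of a device with one contact on each side.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{lccccc}
State & $\nu$ & $(p,k)$ & $G$ & $r$ & $G_{1,1}$\\ \hline
Laughlin & $1/3$ & $(1,1)$ & $1/2$ & $-1/2$ & $1$\\
Moore-Read & $1/2$ & $(1,2)$ & $\frac{5-\sqrt5}{6}$ & $\frac{\sqrt5-2}{3}$ & $\frac{3\sqrt5-5}{4}$\\
Read-Rezayi & $3/5$ & $(1,3)$ & $3/8$ & $3/8$ & $3/11$\\
Read-Rezayi & $2/3$ & $(1,4)$ & $\frac85\sin^2\frac\pi7$ & $0.548$ & $0.195$\\
Jain & $2/5$ & $(2,1)$ & $\frac{5-\sqrt5}{6}$ & $\frac{5\sqrt5-13}{12}$ & $0.543$\\
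Jain & $3/7$ & $(3,1)$ & $3/8$ & $1/8$ & $1/3$\\
\end{tabular}
\end{ruledtabular}
\end{table}

The derivations use the conformal field theory of the edge and the Affleck-Ludwig solution of the Kondo model, which we quote in Sec.~\ref{sec:kondo}. When both $N_L$ and $N_R$ are finite the edge is a closed loop, and we assume that a round trip is incoherent. No such assumption is needed when one reservoir is ideally coupled.

\section{Tunneling from an electron gas to a FQH edge through a level}
\label{sec:one}

\subsection{Current algebras of the edge and of the metal}

A point contact couples to one chiral channel of the electron gas for each electron species \cite{CF}. We call these channels $\chi_a$, $a=1,\dots,p$, and refer to them as the lead. Because the contact is a point, all velocities can be rescaled to one. Let $\phi$ and $\varphi$ be the charge bosons of the edge and of the lead, each with propagator $-\ln z$. The electron operators are
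\begin{equation}
\psi_a^\dagger=\Psi_a\,e^{i\phi/\sqrt\nu},\qquad
\chi_a^\dagger=\Xi_a\,e^{i\varphi/\sqrt p},
\end{equation}
where $\Psi_a$ and $\Xi_a$ belong to the neutral sectors. Define
\begin{equation}
\frac1{\nu'}=\frac1\nu-1,\qquad \frac1{p'}=\frac1p+1 .
\label{primes}
\end{equation}

On the edge, replace $\nu$ by $\nu'$ and keep the neutral sector. This is the usual relation between fermionic and bosonic Hall states \cite{RR}. An operator of charge $Q$ loses $Q^2/2$ from its dimension, and correlators are multiplied by $\prod_{i<j}(z_i-z_j)^{-Q_iQ_j}$. The new theory is local and bosonic, and it is unitary because $\nu'>0$.

Electrons of dimension $3/2$ have become fields of dimension one. In a unitary chiral theory such fields form the affine algebra of a compact Lie algebra, with positive integer levels on the simple factors. Choose a Cartan subalgebra containing the charge. The currents of charge one are then spanned by root vectors, and each root vector together with its conjugate generates an $SU(2)_k$. Hence every edge of our class has an electron for which, with $p=1$,
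\begin{equation}
\Psi_a\,e^{i\phi/\sqrt{\nu'}}\propto E^{(k)}_{a0},\qquad a=1,\dots,p .
\label{Ek}
\end{equation}
Here $E^{(k)}_{\mu\mu'}$, with $\mu,\mu'=0,\dots,p$, denote the traceless currents of $SU(p+1)_k$. We allow any $p$ for which Eq.~(\ref{Ek}) can be satisfied.

The charge within this algebra is the generator
\begin{equation}
Y=\frac{{\rm diag}(-p,1,\dots,1)}{p+1},\qquad {\rm tr}\,Y^2=p'.
\end{equation}
For a minimal edge $\nu'=k\,{\rm tr}\,Y^2$, which is Eq.~(\ref{nu}).

In the lead we make the opposite change, $p\to p'$. The $\chi_a^\dagger$ are vertex operators whose charge vectors have the Gram matrix $\delta_{ab}$. The change turns this into $\delta_{ab}+1$, which is the Gram matrix of the roots $e_a-e_0$ of $SU(p+1)$. Therefore
\begin{equation}
\Xi_a\,e^{i\varphi/\sqrt{p'}}\propto E^{(1)}_{a0}
\label{E1}
\end{equation}
are currents of $SU(p+1)_1$.

\subsection{Mapping to the Kondo problem}
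\label{sec:kondo}

The level is either empty, $|0\rangle$, or occupied, $|a\rangle$. With $X_{\mu\mu'}=|\mu\rangle\langle\mu'|$ and $n=\sum_aX_{aa}$, the Hamiltonian is
\begin{align}
H={}&H_0+\epsilon n+H_{\rm int}\nonumber\\
&+\sum_a\left[(t_e\psi_a^\dagger+t_l\chi_a^\dagger)X_{0a}+{\rm H.c.}\right].
\label{H}
\end{align}
All fields are taken at $x=0$, and $H_0$ describes the free edge and lead. The term $H_{\rm int}$ couples the $X_{ab}$ to the charge-neutral operators of dimension one, and may include a static potential. It represents the Coulomb interaction of the level and, for $p>1$, its exchange interaction. Far from resonance the level can be eliminated, which leaves the direct tunneling term $\psi_a^\dagger\chi_a+{\rm H.c.}$ of Ref.~\cite{CF}.

Write $\Phi=(\phi,\varphi)$, so that the charge factors of the two kinds of electron are $e^{iu\cdot\Phi}$ and $e^{iv\cdot\Phi}$, with $u=(\nu^{-1/2},0)$ and $v=(0,p^{-1/2})$. By Eq.~(\ref{primes}),
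\begin{equation}
\beta^2\equiv|u-v|^2=\frac1\nu+\frac1p=\frac1{\nu'}+\frac1{p'} .
\label{beta}
\end{equation}
The segment from $u$ to $v$ is thus the hypotenuse of a right triangle with legs $\nu'^{-1/2}$ and $p'^{-1/2}$. If $w$ is its third vertex, the vectors $u'=u-w$ and $v'=v-w$ obey
\begin{equation}
u'^2=1/\nu',\qquad v'^2=1/p',\qquad u'\cdot v'=0 .
\label{triangle}
\end{equation}

We now apply a transformation of the Emery-Kivelson type \cite{EK},
\begin{equation}
{\cal U}=e^{in\,w\cdot\Phi(0)},\qquad
{\cal U}X_{0a}{\cal U}^\dagger=X_{0a}e^{-iw\cdot\Phi(0)} .
\end{equation}
In the tunneling terms it replaces $u,v$ by $u',v'$. To $H_0$ it adds a multiple of $n\,w\cdot\partial_x\Phi(0)$ and a multiple of $n$, which are absorbed in $H_{\rm int}$ and $\epsilon$. It does not change the densities at $x\neq0$.

By Eq.~(\ref{triangle}) the components of $\Phi$ along $u'$ and $v'$ are independent bosons, and they enter with the exponents required in Eqs.~(\ref{Ek}) and (\ref{E1}). The tunneling terms have therefore become multiples of $E^{(k)}_{a0}X_{0a}$ and $E^{(1)}_{a0}X_{0a}$. Appendix \ref{app:sign} shows that the anticommutation of $\psi$ with $\chi$ leaves no extra sign. The remaining terms of an $SU(p+1)$-invariant exchange coupling have the form of $H_{\rm int}$. For a suitable choice of the parameters in Eq.~(\ref{H}) we thus have exactly
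\begin{equation}
{\cal U}H{\cal U}^\dagger=H_0+\lambda\sum_{\mu,\mu'}\left(E^{(k)}_{\mu\mu'}+E^{(1)}_{\mu\mu'}\right)X_{\mu'\mu},
\label{HK}
\end{equation}
with $\lambda>0$. The total current has level $k+1$. This is the overscreened $(k+1)$-channel Kondo model with an impurity in the fundamental representation $f$. Other choices of the parameters add anisotropies and a local field.

We need the following facts about Eq.~(\ref{HK}) \cite{AL,PGKS}. Below a scale $T_K$ it flows to a conformally invariant fixed point. Group the operators into towers of $SU(p+1)_{k+1}$ with highest weights $\Lambda$, and let $S$ be the modular matrix of this algebra.

(i) The two-point function of an incoming and an outgoing operator in the tower $\Lambda$ equals its free value times
\begin{equation}
\rho_\Lambda=\frac{S_{f\Lambda}/S_{0\Lambda}}{S_{f0}/S_{00}} .
\end{equation}

(ii) The operators localized at the impurity are obtained from the free ones by fusing each tower with $f$ and with $\bar f$.

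Put $\ell=p+k+2$ and $q=e^{i\pi/\ell}$. Up to complex conjugation, $S_{f\Lambda}/S_{0\Lambda}=\sum_\mu q^{2(\Lambda+\omega)_\mu}$, where $\omega=(\frac p2,\frac p2-1,\dots,-\frac p2)$ is the Weyl vector. For $\Lambda=0$ the sum is
\begin{equation}
g=\frac{q^{p+1}-q^{-p-1}}{q-q^{-1}} .
\end{equation}
For the adjoint, $\theta=(1,0,\dots,0,-1)$, the terms $q^{\pm p}$ are replaced by $q^{\pm(p+2)}$. This adds $(q-q^{-1})^2g$ to the sum, so
\begin{equation}
\rho\equiv\rho_\theta=1-4\sin^2(\pi/\ell).
\label{rho}
\end{equation}

\subsection{Conductance}
\label{sec:G}

For two operators of dimension $h$, let $(A,B)$ be the coefficient of $z^{-2h}$ in $\langle A(z)B(0)\rangle$. The superscripts ``in'' and ``out'' refer to $x<0$ and $x>0$. With $J=i\partial\Phi$, the charge currents of the edge and of the lead are $j_e=u\cdot J/u^2$ and $j_l=v\cdot J/v^2$. They obey $(j_e,j_e)=\nu$ and $(j_l,j_l)=p$.

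Appendix \ref{app:out} shows that a scale-invariant contact carries the current $I=G(V_R-V_\In)$, where $V_R$ and $V_\In$ are the voltages of the reservoir and of the incoming edge, and
\begin{equation}
G=(j_e^\Out,j_l^\In).
\end{equation}
Let $J_-=(u-v)\cdot J/\beta$, and let $J_+$ be the orthogonal component of $J$. Then
\begin{equation}
j_e=\frac{\nu J_+}{\sqrt{\nu+p}}+\frac{J_-}{\beta},\qquad
j_l=\frac{pJ_+}{\sqrt{\nu+p}}-\frac{J_-}{\beta}.
\label{jpm}
\end{equation}
Charge conservation means that $J_+^\Out=J_+^\In$. Writing $\sigma=(J_-^\Out,J_-^\In)$, we find
\begin{equation}
G=\frac{1-\sigma}{\beta^2},\qquad (j_l^\Out,j_l^\In)=p-G .
\label{Gsigma}
\end{equation}

The same equations hold for the currents $j_e'$ and $j_l'$ built from $u'$ and $v'$, with $\nu,p$ replaced by $\nu',p'$. Since $u'-v'=u-v$, they involve the \emph{same} $J_-$, $\beta$ and $\sigma$. The physical conductance is therefore also given by
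\begin{equation}
(j_l'^\Out,j_l'^\In)=p'-G .
\label{Gprime}
\end{equation}

Now $j_l'$ is the component $Y^{(1)}$ of the level-one current. We split it as
\begin{equation}
j_l'=\frac{Y^{(1)}+Y^{(k)}}{k+1}+\frac{kY^{(1)}-Y^{(k)}}{k+1}.
\end{equation}
The first term is a total current. It lies in the vacuum tower and passes the contact unchanged. The second is orthogonal to all total currents, so it is a primary field in the adjoint representation. Its squared norm is $p'k/(k+1)$. Rule (i) and Eq.~(\ref{Gprime}) give
\begin{equation}
G=\frac{p}{p+1}\,\frac{k}{k+1}\,(1-\rho),
\end{equation}
which with Eq.~(\ref{rho}) is Eq.~(\ref{main}). We have not used that the edge is minimal. For a minimal edge $\beta^{-2}=p'k/(k+1)$, and so $\sigma=\rho$.

For $p=k=1$ we get $\sigma=-1$ and $G=1/2$, in agreement with Ref.~\cite{CF}. In every other case $|\rho|<1$. The outgoing density is then not a linear combination of incoming densities, and the contact lies outside the class of Refs.~\cite{CF,MW,Ohashi}.

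\subsection{Stability}

To see how much tuning is needed, we list the perturbations that conserve charge and the $SU(p)$ symmetry of the level. We take the edge to be minimal. The neutral local operators of edge and lead are then those of the vacuum module of $SU(p+1)_k\times SU(p+1)_1$. This module is a sum of terms $W_\Lambda\otimes L_\Lambda$. Here $L_\Lambda$ is an $SU(p+1)_{k+1}$ tower, $W_\Lambda$ is a coset module, and $\Lambda$ is in the root lattice.

By rule (ii), the contact operators lie in $W_\Lambda\otimes L_{\Lambda'}$, where $\Lambda'=\Lambda$ or $\Lambda'=\Lambda+\alpha$ for a root $\alpha$. The tower dimensions are $h_\Lambda=\Lambda\cdot(\Lambda+2\omega)/2\ell$. Integrability of $\Lambda$ gives $|\alpha\cdot(\Lambda+\omega)|\le\ell-1$, and hence
\begin{equation}
h_{\Lambda+\alpha}-h_\Lambda=\frac{\alpha\cdot(\Lambda+\omega)+1}{\ell}>-1 .
\end{equation}
A term $W_\Lambda\otimes L_\Lambda$ which starts at dimension two or higher thus yields only irrelevant operators.

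Two terms remain: $\Lambda=0$, and $\Lambda=\theta$, which starts at dimension one. We have $h_\theta=(p+1)/\ell$, and every other nonzero dominant weight in the root lattice has a larger dimension. The adjoint representation contains one neutral $SU(p)$ singlet. There are therefore exactly two relevant perturbations,
\begin{align}
(\Lambda,\Lambda')=(0,\theta):&\quad \Delta_1=\frac{p+1}{\ell},\nonumber\\
(\Lambda,\Lambda')=(\theta,0):&\quad \Delta_2=1-h_\theta=\frac{k+1}{\ell}.
\end{align}
They are the local field and the channel anisotropy of the Kondo model \cite{ALPC}, and are controlled by $\epsilon$ and $t_e/t_l$.

The marginal operators are $J_+$ and those with $(\Lambda,\Lambda')=(\theta,\theta)$. The number of the latter is the number of terms in the fusion $\theta\times f$. A box can be added to the Young diagram of $\theta$ in the last row, in the first row if $k\ge2$, and in the second row if $p\ge2$. The number is thus one for $p=k=1$, two if exactly one of $p,k$ exceeds one, and three otherwise.

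In the first two cases these operators are exhausted by $J_-^\In$ and $J_-^\Out$, which are independent when $|\rho|<1$. Like $J_+$, they are static potentials placed just before or after the contact. They multiply the electron operators by constant phases and do not change any current correlator. For $p,k\ge2$ there is one further marginal operator, whose flow we have not determined.

For the Read-Rezayi and Jain states, then, Eq.~(\ref{main}) holds for all couplings in a neighborhood of the Kondo point once $\epsilon$ and $t_e/t_l$ are adjusted. Small detunings produce a crossover scale $T_*$, of order $|\delta\epsilon|^{\ell/(k+1)}$ or $|\delta(t_e/t_l)|^{\ell/(p+1)}$. The conductance takes its universal value for
\begin{equation}
T_*\ll\max(T,V)\ll T_K .
\end{equation}
It is a saturation value in the same sense as in Ref.~\cite{CF}. For $p=k=1$ the two perturbations have dimension $1/2$ and are the two components of the quasiparticle backscattering amplitude.

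\section{Realization at Moore-Read and Read-Rezayi edges}
\label{sec:RR}

The simplest case is $p=1$ and $\nu=k/(k+2)$. It requires one nondegenerate level and a spin-polarized lead. For the Moore-Read state $G=(5-\sqrt5)/6\approx0.461$, whereas the contact of Ref.~\cite{Ohashi} has $G=2/3$.

\subsection{Reaching the fixed point}

Here $H_{\rm int}$ is purely capacitive. We describe it by the charges $\delta_e$ and $\delta_l$ which an electron on the level expels from the edge and from the lead. It is removed by ${\cal U}$ with $w=\delta_eu+\delta_lv$. At weak tunneling the two amplitudes then have the dimensions
\begin{equation}
x_e=\frac32-\frac{\delta_e}{\nu}+\frac{w^2}2,\qquad
x_l=\frac12-\delta_l+\frac{w^2}2,
\end{equation}
with $w^2=\delta_e^2/\nu+\delta_l^2$.

These are equal on the line $\delta_e/\nu-\delta_l=1$. The two solutions of Eq.~(\ref{triangle}) are the points of this line at which $x_e=x_l=1$. The line is perpendicular to $u-v$, so moving along it changes only the coupling of $n$ to $J_+$, which is the total $z$ component of the spin current. The segment with $x_e=x_l<1$ is therefore the channel-symmetric Kondo model with antiferromagnetic longitudinal exchange, provided that $t_e/t_l$ is balanced. For a spin $1/2$ the exchange anisotropy is irrelevant \cite{ALPC}.

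The segment contains the point $\delta_e=\nu$, $\delta_l=0$, where $x_e=x_l=(1+\nu)/2$. A repulsion between the level and the edge is thus sufficient, and no interaction with the metal is needed.

\subsection{Heat transport}
\label{sec:heat}

By Appendix \ref{app:out}, the outgoing energy currents are fixed by the two-point functions of operators of dimension two. The operators of this dimension and of spin two are spanned by $E^{(k)}_{10}E^{(k)}_{10}$ and $E^{(k)}_{10}E^{(1)}_{10}$ and their multiplets. Both are descendants of lower operators under the total current. Hence only the towers of spin $0$ and $1$ occur. If $P$ projects onto the second, rule (i) gives
\begin{equation}
(A^\Out,B^\In)=(A,B)-(1-\rho)(PA,PB).
\label{dim2}
\end{equation}

The spin-$0$ tower contains three neutral quasiprimaries of dimension two. They are the stress tensors $\Theta_+=\frac12J_+^2$, $\Theta_M$ of the coset $SU(2)_k\times SU(2)_1/SU(2)_{k+1}$ \cite{GKO}, and $\Theta_Z$ of $SU(2)_{k+1}/U(1)$. The central charges of the last two, and the weights of $J_-$ with respect to them, are
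\begin{align}
c_M&=\frac{k(k+5)}{(k+2)(k+3)},& h_M&=\frac{k+1}{k+3},\nonumber\\
c_Z&=\frac{2k}{k+3},& h_Z&=\frac2{k+3}.
\end{align}
For $\Theta_-=\frac12J_-^2$ the Ward identities give $(\Theta_-,\Theta_i)=h_i/2$ and $(\Theta_i,\Theta_i)=c_i/2$, while $(\Theta_-,\Theta_+)=0$. Therefore
\begin{equation}
\zeta\equiv2(P\Theta_-,P\Theta_-)=1-\frac{h_M^2}{c_M}-\frac{h_Z^2}{c_Z}=\frac{4(k-1)}{k(k+5)} .
\end{equation}

The stress tensor of the lead is $\Theta_l=\frac12(aJ_+-bJ_-)^2$, with $b^2=1-a^2=k/(2k+2)$. Thus
\begin{equation}
P\Theta_l=-ab\,J_+J_-+b^2P\Theta_- .
\end{equation}
The two terms are orthogonal, and $J_+J_-$ has unit norm. The total stress tensor is in the spin-$0$ tower, so that of the edge obeys $P\Theta_e=-P\Theta_l$. Equation (\ref{dim2}) then gives
\begin{equation}
c_t\equiv2(\Theta_l^\Out,\Theta_e^\In)=(1-\rho)\,b^2\,(2a^2+b^2\zeta).
\label{ct}
\end{equation}
When edge and lead have different temperatures, only $\Theta_e$ and $\Theta_l$ acquire incoming averages. The thermal conductance is thus $c_t\,\pi^2k_B^2T/3h$. Since $G=(1-\rho)b^2$, the Lorenz ratio, in units of its free-electron value, is
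\begin{equation}
\frac{c_t}{G}=\frac{k+2}{k+1}+\frac{2(k-1)}{(k+1)(k+5)}=\frac{k+8}{k+5}.
\label{lorenz}
\end{equation}
It equals $3/2$ at $\nu=1/3$ and $10/7$ for the Moore-Read state.

Unlike $G$, the heat conductance is changed by the flux transformation. This provides a check. For the bosonic problem $b^2=k/(k+1)$, and Eq.~(\ref{ct}) gives $2a^2+b^2\zeta=6/(k+5)$. This agrees with the relation derived by other means in Ref.~\cite{Furuta}.

Finally, apply a bias $V$ at $T=0$. The mode $J_-$ then brings in the power $b^2e^2V^2/2h$. The stress tensor $\Theta_n$ of the neutral edge mode obeys $P\Theta_n=-P\Theta_-$. By Eq.~(\ref{dim2}), $\Theta_n^\Out$ has no overlap with $\Theta_+^\In$ or $(J_+J_-)^\In$, and it receives the fraction $(1-\rho)\zeta$ of the energy in $J_-$. The neutral mode therefore carries away the power
\begin{equation}
\frac{\zeta}{2}\,IV=\frac{2(k-1)}{k(k+5)}\,IV .
\end{equation}
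For the Moore-Read state this is $IV/7$. For $k\ge2$ the outgoing edge is not simply a copy of the incoming one at a shifted voltage.

\section{Multiple contacts and equilibration}
\label{sec:many}

Consider a row of contacts to a reservoir at voltage $V_R$. As in Ref.~\cite{CF}, each has its own lead channels, which arrive in equilibrium. We assume that each contact conserves charge and is at a conformally invariant fixed point. It need not be one of those constructed above, and the edge electron may have any dimension.

We also require that the outgoing charge current have no overlap with the currents of neutral edge modes. Laughlin and Read-Rezayi edges, at any of their filling fractions, have no such currents. On a minimal edge with $p>1$ they form the adjoint of $SU(p)$, and the overlap vanishes if the contact respects this symmetry.

Let $\nu V_j$ be the mean current on the edge after contact $j$. This defines $V_j$ without any assumption of local equilibrium. Since the edge is chiral, the earlier contacts merely prepare the state that enters contact $j$, and they are not affected by it. Equation (\ref{jout}) of Appendix \ref{app:out} holds for every such state, and it gives
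\begin{equation}
V_j-V_R=r_j\,(V_{j-1}-V_R),
\label{rec}
\end{equation}
with $r_j$ as in Eq.~(\ref{rj}). The noise and heat generated upstream drop out exactly.

The Cauchy-Schwarz inequality gives $|\sigma|\le1$. From Eq.~(\ref{Gsigma}) we recover the known bound $0\le G_j\le2p\nu/(p+\nu)$ \cite{bound,Furuta}. It implies $|r_j|<1$ for every conducting contact, so a long row of identical contacts brings the edge to the voltage $V_R$.

Let $V_+$ be the voltage of the branch leaving the right reservoir, and $V_-$ that of the branch leaving the left one. If the left reservoir is ideal, then $V_-=V_L$, and Eq.~(\ref{rec}) gives the exact result
\begin{equation}
G_{\infty,N_R}=\nu(1-R_R).
\end{equation}

If both rows are finite, the edge closes on itself. We take the round trip to be long compared with $\hbar/k_BT$, and treat a signal that returns to a contact as having no memory of its previous passage. This is the incoherence assumption stated in Sec.~\ref{sec:sum}. Applying Eq.~(\ref{rec}) to each row,
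\begin{align}
V_+-V_-&=(1-R_R)(V_R-V_-),\nonumber\\
V_+-V_-&=(1-R_L)(V_+-V_L).
\end{align}
We divide by $1-R_R$ and $1-R_L$, respectively, and add:
\begin{equation}
V_R-V_L=(V_+-V_-)\left[\frac1{1-R_R}+\frac1{1-R_L}-1\right].
\end{equation}
The current is $\nu(V_+-V_-)$, and Eq.~(\ref{device}) follows.

For resonant contacts to minimal edges,
\begin{equation}
r=1-\frac{4p}{p+\nu}\sin^2\frac{\pi}{p+k+2}.
\end{equation}
This is positive whenever $p+k\ge4$, and Table \ref{tab} gives the remaining cases. Only at $\nu=1/3$ and $\nu=2/5$ does the edge voltage overshoot that of the reservoir. For the Moore-Read state $r\approx0.079$, so two contacts already bring $G_{\infty,N}$ to within one percent of $\nu$.

\section{Conclusions}
\label{sec:conc}

We have constructed a two-parameter family of universal contacts between a metal and a FQH edge, of which the $\nu=1/3$ contact of Chamon and Fradkin is the first member. Their conductance, Eq.~(\ref{main}), is irrational in general and depends on the level $k$ of the current algebra hidden in the edge. The Moore-Read state and the spin-singlet state at $\nu=2/5$, the latter with a spin-degenerate level, both give $(5-\sqrt5)e^2/6h$. For the Read-Rezayi states the Lorenz ratio, Eq.~(\ref{lorenz}), provides a second measurement of $k$. We have also extended the formula for devices with many contacts to dissipative contacts and non-Abelian edges, in the form of Eq.~(\ref{device}).

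Several problems remain. The Kondo mapping requires an electron of dimension $3/2$, so it does not supply new contacts for $\nu=1/5$. On edges that are not minimal the conductance is still given by Eq.~(\ref{main}), but the extra modes may add relevant perturbations. We have also not computed the crossover functions away from the fixed point. On the experimental side, three-channel Kondo criticality has already been reached by tuning point contacts in a quantum Hall circuit \cite{Iftikhar}. The Moore-Read contact realizes the same fixed point with two tunnel barriers, because the edge itself supplies two balanced channels.

\appendix

\section{Outgoing averages at a scale-invariant contact}
\label{app:out}

We give the argument of Ref.~\cite{MPR} in the form needed here. Let $O^\Out$ be an outgoing quasiprimary field of dimension $h>0$. Let $\{O_i\}$ be an orthonormal basis of the quasiprimaries of edge and lead with the same dimension. Define
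\begin{equation}
D(z)=O^\Out(z)-\sum_i(O^\Out,O_i^\In)\,O_i^\In(z),
\end{equation}
where the incoming fields are continued freely to the point $z$.

Consider a correlator of $D$ with any product of incoming fields. Upstream of the contact these fields have their free operator product expansion. When they are close together, their product is therefore a sum of incoming quasiprimaries and derivatives. Conformal invariance of the contact makes the two-point function of $D$ with a quasiprimary vanish unless its dimension is $h$. If its dimension is $h$, the two-point function vanishes by the definition of $D$.

The correlator is analytic in the positions, so it vanishes everywhere. In particular, it vanishes in real time for every ordering of the operators. Hence $\langle A^\dagger DA\rangle=0$ for any $A$ made of incoming fields and of degrees of freedom that take no part in the contact. Voltages, heat baths and other contacts located upstream all prepare states of this kind, or mixtures and limits of them. In all such states
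\begin{equation}
\langle O^\Out\rangle=\sum_i(O^\Out,O_i^\In)\,\langle O_i^\In\rangle .
\label{lemma}
\end{equation}
The case $h=2$ was used in Sec.~\ref{sec:heat}.

Now take $O=j_e$. Only neutral operators of dimension one contribute. An operator which moves charge between edge and lead has dimension at least $\frac1{2\nu}+\frac12>1$, so it is excluded. The flavor currents of the lead have zero mean, since the reservoir is in equilibrium. The currents of neutral edge modes drop out if the incoming edge is in equilibrium, and also under the condition stated in Sec.~\ref{sec:many}.

This leaves $j_e$ and $j_l$. By definition $(j_e^\Out,j_l^\In)=G$, and Eq.~(\ref{jpm}) gives $(j_e^\Out,j_e^\In)=\nu-G$. Therefore
\begin{equation}
\langle j_e^\Out\rangle=\Big(1-\frac G\nu\Big)\langle j_e^\In\rangle+\frac Gp\,\langle j_l^\In\rangle .
\label{jout}
\end{equation}
The incoming mean currents are $\nu V_\In$ and $pV_R$. The current injected into the edge is thus $G(V_R-V_\In)$, with no nonlinear terms.

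\section{Fermion signs}
\label{app:sign}

Edge and lead electrons anticommute with each other, whereas the currents $E^{(k)}$ and $E^{(1)}$ commute. We check that this difference has no effect on any term of the expansion in $t_e$ and $t_l$.

Number the tunneling events $1,\dots,2m$ in order of imaginary time. The level is alternately filled and emptied, so odd and even events move charge in opposite directions. In each successive pair of events, either the two level operators or the two electron operators are adjacent. Their product is bosonic, so the level operators can be separated from the electrons without a sign.

It remains to move the edge operators to the left of the lead operators. Let the edge operators occupy the positions $i_1<\dots<i_{2s}$. The sign of this permutation is
\begin{equation}
(-1)^{\sum_{j=1}^{2s}(i_j-j)} .
\end{equation}
The edge correlator vanishes unless it is neutral, which requires exactly $s$ of the $i_j$ to be odd. Thus $\sum_ji_j$ has the parity of $s$. So does $\sum_jj=s(2s+1)$, and the sign is $+1$.

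What is left is a product of ordered neutral-sector correlators and of powers of $\sin\pi T(\tau_i-\tau_j)>0$. By Eq.~(\ref{triangle}), these are the same factors as in the expansion of the Kondo model. Insertions of $H_{\rm int}$, of densities or of stress tensors are bosonic and neutral, and they do not change the argument.

\end{document}
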